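\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\LL{\mathcal{L}}
\def\KK{\mathcal{K}}
\def\XX{\mathcal{X}}
\def\NN{\mathcal{N}}
\def\one{\mathbf{1}}
\def\al{\alpha}
\def\ep{\epsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
\def\de{\delta}
\def\ka{\kappa}
\def\ga{\gamma}
\def\tth{\tilde{\theta}}

\begin{document}

\title[Stability and coalescence of transition fronts]{Stability and coalescence of transition fronts in space-time random media of ignition type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study classical and nonlocal dispersal equations on the line whose ignition nonlinearity depends randomly on both space and time. The medium is stationary in space, renews in time and satisfies a local nondegeneracy condition. We prove that, almost surely, every transition front attracts every front-like solution exponentially fast, with no shift in space or in time. Thus all fronts coalesce, in contrast with media that depend on one variable only. The profile seen from the interface converges in law to a unique limit, and the interface satisfies an invariance principle with positive variance. For the classical equation there is no restriction on the strength of the heterogeneity. For the nonlocal equation, either the dispersal distance or the heterogeneity is assumed small.
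\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider the equation
\begin{equation}\label{eq}
u_{t}=\LL u+f(t,x,u),\quad (t,x)\in\R\times\R,
\end{equation}
in which $f$ is of ignition type and $\LL$ is either $\partial_{xx}$ or a nonlocal operator such as $u\mapsto J\ast u-u$. Following Berestycki and Hamel \cite{BH}, an entire solution $U$ with values in $[0,1]$ is a \textit{transition front} if, for some $X:\R\to\R$,
\begin{equation*}
\lim_{x\to-\infty}U(t,x+X(t))=1\quad\text{and}\quad\lim_{x\to\infty}U(t,x+X(t))=0\quad\text{uniformly in }t\in\R.
\end{equation*}
Such solutions matter because one expects them to describe the long-time behavior of general front-like solutions.

This expectation has been confirmed when $f$ is independent of $t$ or of $x$. In homogeneous media the method goes back to Fife and McLeod \cite{FM}, and to Chen \cite{Ch} for nonlocal equations. For $\LL=\partial_{xx}$ and ignition nonlinearities $f(x,u)$, fronts were constructed in \cite{MRS,NR} and shown to be stable up to a time shift in \cite{MNRR,Zl13}. Nolen \cite{No} proved an invariance principle for their position in random media. For $f(t,u)$, existence and stability up to a space shift are due to W.~Shen and Z.~Shen \cite{SS1,SS2} and, for more general reactions, to Zlato\v{s} \cite{Zl17}. For the nonlocal equation with $f(t,u)$, Shen and Shen constructed fronts in \cite{SS3}, and proved in \cite{SS4} that they are regular, uniformly steep, and exponentially stable up to a space shift.

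All these stability proofs trap a solution between two shifts of a front and then squeeze. When $f$ depends on both $t$ and $x$, a shift of a solution is no longer a solution, and profiles need not be monotone in either variable. This case is described in \cite{SS3} as widely open. A general framework for waves in random media was set up in \cite{Sh04}, and for stochastic equations there are stability results for small noise and data close to a wave (see e.g. \cite{HH}). We know of no global stability theorem for ignition fronts in such media. In the present paper we prove one for a class of random media. Its conclusion is stronger than in the symmetric cases, since the shift disappears.

The dispersal kernel satisfies
\medskip

\noindent{\bf (H1)} {\it $J$ is even, nonnegative and Lipschitz, $\int_\R J=1$, $\int_\R x^{2}J=2$, and $J(x)+|J'(x)|\le Ce^{-\la_{0}|x|}$ for some $C,\la_0>0$.}
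\medskip

\noindent The value of the second moment is only a choice of length scale. For a dispersal distance $\si\in[0,1]$ we put
\begin{equation*}
\LL u=\si^{-2}(J_\si\ast u-u),\quad J_\si(x)=\si^{-1}J(x/\si)\quad\text{if }\si>0,\qquad \LL u=u_{xx}\quad\text{if }\si=0.
\end{equation*}
Fix $0<\theta<\tth<1$, constants $K,\beta>0$, and $f_{\min}\in C([0,1])$ that is positive on $(\theta,1)$ and zero elsewhere. Every realization of the nonlinearity satisfies
\medskip

\noindent{\bf (H2)} {\it $f:\R\times\R\times[0,1]\to\R$ is measurable in $t$ and $K$-Lipschitz in $x$ and in $u$. Moreover, $f\ge f_{\min}$, $f=0$ for $u\in[0,\theta]\cup\{1\}$, and $f_u\le-\beta$ a.e. for $u\in[\tth,1]$.}
\medskip

\noindent The medium renews in time and is stationary in space:
\medskip

\noindent{\bf (H3)} {\it $f(n+t,x,u)=f^{(n)}(t,x,u)$ for $n\in\Z$ and $t\in[0,1)$, where the layers $f^{(n)}$ are i.i.d. random elements of $C([0,1]\times\R\times[0,1])$ whose law is invariant under all translations in $x$.}
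\medskip

\noindent It is nondegenerate, in the sense that a layer can be raised locally at a linear cost in probability:
\medskip

\noindent{\bf (H4)} {\it There is a compact interval $I\subset[0,1)$ of positive length with the following property. For each $R>0$ there is $C_R$ such that, for each $\ep\in(0,1/C_R)$, the layer $f^{(0)}$ can be coupled with a second copy $\hat f^{(0)}$ so that, with probability at least $1-C_R\ep$,
\begin{equation}\label{raise}
\hat f^{(0)}\ge f^{(0)}+\ep\one_I(t)\one_{[-R,R]}(x)f_{\min}(u)\ \text{ everywhere},\qquad \hat f^{(0)}=f^{(0)}\ \text{ for }|x|\ge C_R.
\end{equation}}

A model example is
\begin{equation*}
f(t,x,u)=\Big(1+\mu\sum_{n,k\in\Z}\eta_{n,k}\,\rho(t-n,x-k-\zeta_n)\Big)f_{\min}(u),\quad\mu>0.
\end{equation*}
Here $f_{\min}$ is Lipschitz with $f_{\min}'\le-\beta$ on $[\tth,1]$, and the $\eta_{n,k}$ and $\zeta_n$ are independent and uniform on $[0,1]$. The function $\rho\in C_c^\infty((0,1)\times(-1,1))$ is nonnegative, and positive on $\{\frac12\}\times[-\frac12,\frac12]$. To check (H4), add a multiple of $\ep$, modulo $1$, to finitely many of the $\eta_{0,k}$.

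Fix $\beta_0>0$. We call a Borel function $u_0:\R\to[0,1]$ \textit{front-like} if
\begin{equation*}
\liminf_{x\to-\infty}u_0(x)>\theta\quad\text{and}\quad\sup_{x\in\R}e^{\beta_0x}u_0(x)<\infty,
\end{equation*}
and write $u(t,x;t_0,u_0)$ for the solution equal to $u_0$ at time $t_0$. Our last hypothesis is used only to bound the width of the interface.
\medskip

\noindent{\bf (H5)} {\it One of the following holds: {\rm(a)} $\si=0$; {\rm(b)} $0<\si\le\si_*$; {\rm(c)} $\si\in(0,1]$ and $|f-\bar f|\le\ep_*$, where $\bar f=\bar f(u)$ is a fixed function satisfying {\rm(H2)}.}
\medskip

\noindent The positive constants $\si_*$ and $\ep_*$ are fixed in Appendix \ref{app}. They depend only on $J$, $\beta_0$ and the data in (H2), and $\ep_*$ also on $\si$. In cases (a) and (b) the heterogeneity may be arbitrarily strong. Case (c) covers $J\ast u-u$ for every kernel in (H1).

Our main result is the following.

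\begin{thm}\label{thm-main}
Suppose {\rm(H1)-(H5)}. There is a deterministic $r>0$ such that the following hold with probability one.
\begin{itemize}
\item[\rm(1)] Equation \eqref{eq} has transition fronts.
\item[\rm(2)] For every transition front $U$, every $t_0\in\R$ and every front-like $u_0$, there is $C$ such that
\begin{equation*}
\sup_{x\in\R}|u(t,x;t_0,u_0)-U(t,x)|\le Ce^{-r(t-t_0)},\quad t\ge t_0.
\end{equation*}
\item[\rm(3)] For any two transition fronts $U_1,U_2$, we have $\sup_x|U_1(t,x)-U_2(t,x)|=O(e^{-rt})$ as $t\to\infty$.
\end{itemize}
\end{thm}

The exceptional null set does not depend on $U$, $t_0$ or $u_0$. Hypothesis (H4) cannot be dropped: if $f$ is independent of $x$, two different translates of a front never merge. Nor is the theorem a contraction property in disguise. If two initial data differ by a translation through $y$, then the mean distance between their interfaces equals $y$ for all time, by stationarity.

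We next describe the statistics of the front. With a small $\al\in(0,\beta_0)$ chosen in \eqref{param}, we locate the interface of a profile $\phi$ at
\begin{equation}\label{Y}
Y(\phi)=\frac1\al\log\int_\R\phi(x)e^{\al x}dx.
\end{equation}

\begin{thm}\label{thm-clt}
Suppose {\rm(H1)-(H5)}. There are a probability measure $\pi$ on $C(\R)$ and constants $c>0$, $\varsigma>0$ such that the following hold for $u(t)=u(t,\cdot\,;0,u_0)$, whatever the continuous front-like datum $u_0$.
\begin{itemize}
\item[\rm(1)] The law of $u(n,Y(u(n))+\cdot)$ converges weakly to $\pi$ as $n\to\infty$, for the topology of locally uniform convergence.
\item[\rm(2)] The processes $t\mapsto n^{-1/2}[Y(u(nt))-cnt]$ converge in law to $\varsigma$ times a standard Brownian motion. The same is true with $\sup\{x:u(t,x)>\theta\}$ in place of $Y(u(t))$.
\end{itemize}
\end{thm}

The proof replaces translation invariance by translation invariance in law. We construct an increasing, translation equivariant functional $\XX$ such that $\XX(u(n))-cn$ is a martingale. It is Lipschitz and strictly increasing in a quantitative way, and this plays the role of the uniform steepness in \cite{SS4}. For two ordered solutions, the difference of the values of $\XX$ is a nonnegative martingale, so it converges. By (H4) the limit cannot be large, and stationarity then forces it to vanish. Comparing a small gap with a chain of small translations gives the exponential rate.

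Correcting a process to a martingale is a standard device; for random homeomorphisms of the line see \cite{DKNP}. Theorem \ref{thm-main} is in the spirit of synchronization by noise \cite{FGS} and of the results on the randomly forced Burgers equation in \cite{EKMS,DR}, but we do not use them. We make no claim for arbitrary deterministic media, for media that are merely ergodic in time, or for nonlocal equations outside (H5).

The paper is arranged as follows. Section \ref{sec-reg} gives the deterministic bounds on width and regularity. Section \ref{sec-steep} constructs $\XX$. Almost sure coalescence is proved in Section \ref{sec-stab}, Theorem \ref{thm-main} in Section \ref{sec-exp}, and Theorem \ref{thm-clt} in Section \ref{sec-clt}. Appendix \ref{app} proves the lemma on which the width bound rests.

\section{Regularity and bounded interface width}\label{sec-reg}

This section is deterministic. We call $f$ \textit{admissible} if it satisfies (H2) and, in case (c) of (H5), also $|f-\bar f|\le\ep_*$. All constants are uniform over admissible $f$. Solutions are understood through Duhamel's formula, and we set $\tau_y\phi=\phi(\cdot-y)$.

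The operator $P_t=e^{t\LL}$ is convolution with a symmetric probability measure. This measure is $p_t(x)dx$ if $\si=0$, and $e^{-t/\si^2}\de_0+p_t(x)dx$ if $\si>0$. In both cases $p_t(x)$ is continuous and positive on $(0,\infty)\times\R$; for $\si>0$ this follows from $(J\ast J)(0)>0$. There is $\mu_0\in(0,\la_0/2)$, independent of $\si$, such that
\begin{equation*}
\LL e^{\mu x}=\La(\mu)e^{\mu x},\quad \mu^2\le\La(\mu)\le2\mu^2\quad\text{for }|\mu|\le\mu_0 .
\end{equation*}
If $w_t=\LL w+aw$ with $|a|\le K$ and $w(0)\ge0$, the comparison principle gives
\begin{equation}\label{cp}
e^{-Kt}P_tw(0)\le w(t)\le e^{Kt}P_tw(0).
\end{equation}

\begin{lem}\label{lem-spread}
There are positive constants $c_0$, $R_*$ and $R_\de,T_\de$ {\rm(}$\de>0${\rm)}, independent of $\si$, with the following properties. Call $(s,y)$ an \emph{ignition point} of a solution $u$ if $u(s,\cdot)\ge\tth$ on $[y-R_*,y+R_*]$.
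\begin{itemize}
\item[\rm(i)] If $(s,y)$ is an ignition point, then $u(t,x)\ge\tth$ for $|x-y|\le c_0(t-s)$.
\item[\rm(ii)] If $u(s,\cdot)\ge\theta+\de$ on $[y-R_\de,y+R_\de]$, then $(s+T_\de,y)$ is an ignition point.
\end{itemize}
\end{lem}
\begin{proof}
Let $s=y=0$. (i) Fix $\theta_1\in(\theta,\tth)$. Take a smooth nonincreasing $\varphi$, equal to $\tth$ on $(-\infty,1]$ and to $-1$ on $[2,\infty)$, with $\varphi''>0$ on $\{0\le\varphi\le\theta_1\}$. For $z=\varphi((|x|-R^{-2}t)/R)$, Taylor's formula gives $z_t-\LL z=-R^{-2}\varphi''+O(R^{-3})$, uniformly in $\si$. For large $R$ this is negative where $0\le z\le\theta_1$, and at most $f_{\min}(z)$ where $z\ge\theta_1$. So $z_+$ is a subsolution, and we take $c_0=R^{-2}$, $R_*=2R$.

(ii) Since $f\ge f_{\min}$, the solution $z$ with constant datum $\theta+\de$ is at least $(1+\tth)/2$ at a time $T_\de$. We have $z-u\le e^{Kt}P_t\one_{\{|x|>R_\de\}}$, so Chebyshev's inequality determines $R_\de$.
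\end{proof}

We now fix
\begin{equation}\label{param}
\la=\min\{1,\beta_0,\mu_0,c_0/8\},\quad\al=\la/2,\quad\ga=\al c_0/2,\quad c_2=2\al+K/\al .
\end{equation}
Along a solution, $Y(t)=Y(u(t))$ satisfies
\begin{equation}\label{speed}
\al\dot Y=\La(\al)+\int_\R f(t,x,u)e^{\al(x-Y)}dx,\quad\text{so that}\quad\al\le\dot Y\le c_2.
\end{equation}
Put $\|w\|_y=\int_\R|w|e^{\al(x-y)}dx$. For $M\ge1$, let $\KK(M,y)$ be the set of Lipschitz functions $\phi:\R\to[0,1]$ such that
\begin{equation*}
\phi\ge\tth\ \text{ on }(-\infty,y-M],\qquad\phi(x)+|\phi'(x)|\le Me^{-\la(x-y)_+}\ \text{ a.e.}
\end{equation*}
This set is convex and closed under maxima. It is compact for $\|\cdot\|_y$, which induces locally uniform convergence on it, and $|Y-y|$ is bounded on it in terms of $M$. Let $\KK(M)=\{\phi:\phi\in\KK(M,Y(\phi))\}$ and $\KK=\bigcup_M\KK(M)$. Note that
\begin{equation}\label{lattice}
\phi,\psi\in\KK(M),\ \ Y(\psi)\le Y(\phi)+1\quad\Longrightarrow\quad\phi,\ \phi\vee\psi\in\KK(3M,Y(\phi)).
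\end{equation}
Two nonincreasing members of $\KK$ are
\begin{equation*}
\phi_-(x)=\tth\min\{1,(-x)_+\},\qquad\phi_+(x)=\min\{1,e^{-\la x}\}.
\end{equation*}

\begin{prop}\label{prop-width}
There is $M_0$ such that for each $M$ there are $M'$ and an integer $T_M$ with the following property. If $u(0)\in\KK(M,y)$, then $u(t)\in\KK(M')$ for $t\ge0$, $u(t)\in\KK(M_0)$ for $t\ge T_M$, and
\begin{equation}\label{fast}
Y(t')-Y(t)\ge c_0(t'-t)-M',\quad t'\ge t\ge0.
\end{equation}
\end{prop}

The proof compares two interface locations, as in \cite{Zl13,SS3}. It needs two lemmas.

\begin{lem}\label{lem-ahead}
There is $C_1$, independent of $M$, such that if $u(0)\in\KK(M,0)$, then
\begin{equation}\label{ahead}
u(t,x)\le C_1e^{-\al(x-Y(t))},\quad x\in\R,
\end{equation}
for all $t\ge t_1$, where $t_1$ depends only on $M$.
\end{lem}
\begin{proof}
For $\si=0$, use $u(t)\le e^KP_1u(t-1)$ and $p_1(x)\le Ce^{-\al x}$. For $\si>0$ we have $J_\si\ast u\le Ce^{-\al(x-Y)}$, and $u_t=\si^{-2}(J_\si\ast u-u)$ at $x$ as long as $u(\cdot,x)\le\theta$. Since $Y$ increases, $u(t,x)\le Me^{-\la x}+Ce^{-\al(x-Y(t))}$ whenever the right side is less than $\theta$. Once $Y(t)$ is large in terms of $M$, this gives \eqref{ahead} for $x-Y(t)$ larger than a constant. For the remaining $x$, use $u\le1$.
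\end{proof}

The second lemma says that an interface cannot move fast for long without igniting the medium near it. It is proved in Appendix \ref{app}.

\begin{lem}\label{lem-ignite}
Suppose {\rm(H5)}. There are $A_*\ge T_*>0$ such that, if a solution satisfies \eqref{ahead} for $t\ge s$ and $Y(s+T_*)-Y(s)\ge c_0T_*/2$, then it has an ignition point in $[s,s+A_*]\times[Y(s)-A_*,\infty)$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop-width}]
Let $y=0$. The times $t_i$ and the constants $C_M$ below depend on $M$; the other constants do not. For all $t\ge0$,
\begin{equation}\label{finite}
u\le Me^{-\la x+(\La(\la)+K)t},\qquad u\ge\tth\ \text{ for }x\le-M-R_*+c_0t.
\end{equation}
By this, \eqref{ahead} and \eqref{speed}, there are $A_0$ and $t_2\ge t_1$ such that, for $t\ge t_2$, we have $u(s,x)\le\theta$ whenever $s\le t$ and $x\ge Y(t)+A_0$.

\textit{Step 1.} Let $Z(t)$ be the supremum of $z+c_0(t-s)$ over the ignition points $(s,z)$ with $s\le t$, and let $W=Y-Z$. Then $W(0)\le C_M$ and $W(t+h)\le W(t)+Y(t+h)-Y(t)-c_0h$. By Lemma \ref{lem-ignite}, for $t\ge t_2$,
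\begin{equation*}
\text{either}\quad W(t+T_*)\le W(t)-c_0T_*/2\quad\text{or}\quad W(t+A_*)\le(c_2+1)A_*.
\end{equation*}
Hence there is $t_3\geq t_2$ such that $W(t)\le W_0:=(2c_2+1)A_*$ for $t\ge t_3$.

\textit{Step 2.} Suppose $Y(t_3)\le x\le Y(t)-M_1$, and define $t'$ by $Y(t')=x$, so that $t-t'\ge M_1/c_2$. There is an ignition point $(s,z)$ with $s\le t'$ and
\begin{equation*}
x-W_0-1-c_0(t'-s)\le z\le x+A_0 .
\end{equation*}
For $M_1=c_2(W_0+1+A_0)/c_0$ this gives $|x-z|\le c_0(t-s)$, so $u(t,x)\ge\tth$. The points $x<Y(t_3)$ are covered by \eqref{finite} for $t\ge t_4$, with some $t_4\geq t_3$. Thus $u(t)\ge\tth$ on $(-\infty,Y(t)-M_1]$ for $t\ge t_4$. For $t\le t_4$ the same holds with $C_M$ in place of $M_1$. Lemma \ref{lem-spread}(i) now gives \eqref{fast}, with a constant independent of $M$ when $t\ge t_4$.

\textit{Step 3.} For $t\ge t_4$ we use Duhamel's formula, $\one_{\{x\le b\}}\le e^{-\la(x-b)}$ and $\La(\la)\le\la c_0/2$ to get
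\begin{equation*}
\begin{split}
u(t)&\le P_{t-t_4}u(t_4)+K\int_{t_4}^tP_{t-s}\one_{\{x\le Y(s)+A_0\}}ds\\
&\le\big(C_Me^{-\la c_0(t-t_4)/2}+C\big)e^{-\la(x-Y(t))}.
\end{split}
\end{equation*}

\textit{Step 4.} It remains to bound $u_x$. For $\si=0$, differentiate Duhamel's formula on $[t-1,t]$, or on $[0,t]$ if $t\le1$, and use $f\le Ku$ and $\int|p_s'|e^{\la|x|}dx\le Cs^{-1/2}$ for $s\le1$. For $\si>0$ we argue as in \cite{SS3,SS4}. For $|h|\le1$, the quotient $q=(\tau_hu-u)/h$ solves
\begin{equation*}
q_t=(a-\si^{-2})q+b,\quad|a|\le K,\quad|b|\le Be^{-\la(x-Y(t))_+},
\end{equation*}
where $a\le0$ for $|x-Y(t)|\ge B$. The bound on $b$ comes from placing the difference quotient on $J_\si$. By Steps 2 and 3, $B\le C_M$ at all times, and $B\le C$ after a time depending on $M$. Since $\dot Y\ge\al$, a given point $x$ spends time at most $2B/\al$ in the region $|x-Y(t)|\le B$. Integrating the equation in $t$ gives $|q|\le C_Me^{-\la(x-Y(t))_+}$ for all $t$. Integrating it again from a late time gives the same bound, eventually, with a constant independent of $M$.
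\end{proof}

\begin{cor}\label{cor-exist}
For every admissible $f$, equation \eqref{eq} has a transition front with $U(t)\in\KK(M_0)$ for all $t$. Moreover, every transition front $U$ satisfies $\sup_xe^{\la x}U(0,x)<\infty$.
\end{cor}
\begin{proof}
Start a solution at time $-n$ from a translate of $\phi_-$, chosen by continuity so that $Y=0$ at time $0$. By Proposition \ref{prop-width} and \eqref{speed}, a subsequence converges locally uniformly to an entire solution with $U(t)\in\KK(M_0)$. The function $z=1-U$ satisfies $z_t-\LL z+\beta z\le\beta\one_{\{x\ge Y(t)-M_0\}}$. If $\mu>0$ and $\mu c_2+\La(\mu)<\beta$, Duhamel's formula gives $z\le Ce^{\mu(x-Y(t))}$. So $U$ is a transition front.

Now let $U$ be any transition front. Lemma \ref{lem-spread}(i) gives $X(-s)\le C-c_0s$ for $s\ge0$. Thus $f(-s,x,U)\le Ce^{-\la(x+c_0s)}$, and $U(-s,x)\le\eta+C_\eta e^{-\la(x+c_0s)}$ for each $\eta>0$. Apply Duhamel's formula on $[-s,0]$, let $s\to\infty$, and then let $\eta\to0$.
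\end{proof}

\section{Steepness in the mean}\label{sec-steep}

From now on (H1)-(H5) are in force. Write $S_t\phi=u(t,\cdot\,;0,\phi)$. The goal of this section is the following theorem.

\begin{thm}\label{thm-X}
There are $c>0$ and a map $\XX:\KK\to\R$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\XX$ is nondecreasing and $\XX(\tau_y\phi)=\XX(\phi)+y$.
\item[\rm(ii)] $\XX(S_n\phi)-cn$ is a martingale for the filtration $\mathcal F_n$ generated by $f^{(0)},\dots,f^{(n-1)}$.
\item[\rm(iii)] $|\XX(\phi)-\XX(\psi)|\le D_M\|\phi-\psi\|_y$ on $\KK(M,y)$, and $\XX-Y$ is bounded on $\KK(M)$.
\item[\rm(iv)] There is $R_0$ such that, if $\phi\le\psi$ belong to $\KK(M_0)$ and
\begin{equation}\label{b}
b=b(\phi,\psi):=\min_{|x-Y(\phi)|\le R_0}(\psi-\phi),\qquad\ep=b/M_0,
\end{equation}
then $\XX(\psi\vee\tau_\ep\phi)-\XX(\psi)\le\ep/4$ and $b\le2M_0(\XX(\psi)-\XX(\phi))$.
\end{itemize}
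\end{thm}

We first collect some pathwise estimates. For two solutions $u\le v$ with the same $f$, put
\begin{equation*}
w=v-u,\qquad Y(t)=Y(u(t)),\qquad\NN(t)=\|w(t)\|_{Y(t)}.
\end{equation*}
From \eqref{Y}, \eqref{cp} and \eqref{speed},
\begin{equation}\label{growth}
Y(v(t))-Y(u(t))=\al^{-1}\log(1+\NN(t)),\qquad\NN(t)\le e^{Kt}\NN(0).
\end{equation}

\begin{lem}\label{lem-lin}
Suppose that $u(t),v(t)\in\KK(M)$ and $Y(v(t))-Y(u(t))\le L$ at all the times considered. The constants below depend on $M$ and $L$.
\begin{itemize}
\item[\rm(i)] For each $R$ there is $C$ such that, with $b_j=\min_{|x-Y(j)|\le R}w(j,x)$,
\begin{equation*}
\NN(n)\le Ce^{-\ga n}\NN(0)+C\sum_{j=0}^ne^{-\ga(n-j)}b_j .
\end{equation*}
\item[\rm(ii)] For each $\eta>0$ and all large $T$, there are $R$ and $B$ such that
\begin{equation*}
\big\|\big(w(T)-B\NN(0)\one_{\{|x-Y(0)|\le R\}}\big)_+\big\|_{Y(T)}\le\eta\NN(0).
\end{equation*}
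\item[\rm(iii)] There is $R_1$ such that for all $T\ge1$ and $R$ there is $\ka>0$ with the following property. If $\hat u$ solves \eqref{eq} with $\hat u(0)=u(0)$ and an admissible $\hat f\ge f+\ep\one_I(t)\one_{\{|x-Y(0)|\le R_1\}}f_{\min}$, then
\begin{equation*}
\hat u(T)\ge u(T)+\ka\ep\one_{\{|x-Y(0)|\le R\}}.
\end{equation*}
\end{itemize}
\end{lem}
\begin{proof}
We have $w_t=\LL w+aw$ with $|a|\le K$. By (H2), $a\le0$ outside a window $Q(t)=[Y(t)-A,Y(t)+A]$. Hence
\begin{equation}\label{duh}
w(t)\le P_tw(0)+K\int_0^tP_{t-s}\big(\one_{Q(s)}w(s)\big)ds.
\end{equation}
By \eqref{fast} and $\La(\al)\le\al c_0/2$, we also have $\|P_{t-s}g\|_{Y(t)}\le Ce^{-\ga(t-s)}\|g\|_{Y(s)}$.

(i) Put $m(s)=\int_{Q(s)}w(s)$. Then
\begin{equation*}
\NN(n)\le e^K\NN(n-1)\le Ce^{-\ga n}\NN(0)+C\int_0^{n-1}e^{-\ga(n-s)}m(s)ds .
\end{equation*}
By \eqref{cp} and the positivity of $p_t$, we have $m(s)\le Cb_j$ for $s\in[j-2,j-1]$.

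(ii) The first term of \eqref{duh} has norm at most $Ce^{-\ga T}\NN(0)$. For fixed $T$, the functions $\one_{Q(s)}w(s)$ have mass at most $C_T\NN(0)$ and are supported within a bounded distance of $Y(0)$. So the second term, restricted to $|x-Y(0)|>R$, has norm $o(1)\NN(0)$ as $R\to\infty$. For $|x-Y(0)|\le R$ we claim that
\begin{equation*}
w(T,x)\le Ce^{-T}w(0,x)+C_{T,R}\NN(0),
\end{equation*}
with $C$ independent of $T$. For $\si=0$ this follows from \eqref{cp}. For $\si>0$, integrate $w_t=\si^{-2}J_\si\ast w+(a-\si^{-2})w$ in $t$. Here $J_\si\ast w\le C_{T,R}\NN(0)$, and the integral of $a(\cdot,x)$ over any time interval is at most $2KA/\al$. It remains to choose $T$ and then $R$.

(iii) For large $R_1$ and $s\le1$, the $M$-Lipschitz function $u(s,\cdot)$ passes from $\tth$ to $\theta$ inside $Q_1=\{|x-Y(0)|\le R_1\}$. So $\int_{Q_1}f_{\min}(u(s))\ge M^{-1}\int_\theta^{\tth}f_{\min}$. The claim follows from
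\begin{equation*}
\hat u(T)-u(T)\ge\ep e^{-KT}\int_IP_{T-s}\big(\one_{Q_1}f_{\min}(u(s))\big)ds.\qedhere
\end{equation*}
\end{proof}

Set $F_n(\phi)=\E\,Y(S_n\phi)$. By comparison and (H3), $F_n$ is nondecreasing and
\begin{equation}\label{F}
F_n(\tau_y\phi)=F_n(\phi)+y,\qquad F_{n+k}(\phi)=\E F_n(S_k\phi).
\end{equation}
The key point is that these functions are Lipschitz uniformly in $n$, although individual solutions may separate exponentially.

\begin{lem}\label{lem-Lip}
For each $M$ there is $D_M$ such that $|F_n(\psi)-F_n(\phi)|\le D_M\|\psi-\phi\|_y$ for all $n$, all $y$ and all $\phi,\psi\in\KK(M,y)$.
\end{lem}
\begin{proof}
By passing to $\phi\vee\psi$ and subdividing segments, it suffices to treat $\phi\le\psi$ with $\|\psi-\phi\|_y$ as small as we please, uniformly over the class. Take first $M=3M_0$. Fix $N$, and let $D$ be the best constant that works for all $n\le N$. It is finite by \eqref{growth}, and we must bound it independently of $N$. By \eqref{lattice}, for $n\le N$,
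\begin{equation}\label{oneside}
F_n(\psi')-F_n(\phi')\le D\|(\psi'-\phi')_+\|_{Y(\phi')}
\end{equation}
whenever $\phi',\psi'\in\KK(M_0)$ and $Y(\psi')\le Y(\phi')+1$.

Let $\phi\le\psi$ be in $\KK(3M_0,y)$ and put $\nu=\|\psi-\phi\|_y$. After a translation, $Y(\phi)=0$. Let $u=S_t\phi$ and $v=S_t\psi$. By Lemma \ref{lem-lin}(ii) with $L=1$, there are an integer $T\ge T_{3M_0}$ and constants $R,B$ such that, for small $\nu$,
\begin{equation}\label{qc}
\|(v(T)-u(T)-B\nu\one_{[-R,R]})_+\|_{Y(T)}\le\nu/4 .
\end{equation}
For $n\le T$, \eqref{growth} gives $F_n(\psi)-F_n(\phi)\le Ce^{KT}\nu$. Suppose $T<n\le N$.

Take $R_1,\ka$ from Lemma \ref{lem-lin}(iii), and use (H4) with radius $R_1$ and $\ep=B\nu/\ka$. Let $\hat u$ start from $\phi$ in the medium whose layer $f^{(0)}$ is replaced by $\hat f^{(0)}$, the coupling being independent of the other layers. Since $\hat u$ and $u$ have the same law,
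\begin{equation*}
F_n(\psi)-F_n(\phi)=\E\big[F_{n-T}(v(T))-F_{n-T}(\hat u(T))\big].
\end{equation*}
Both $v(T)$ and $\hat u(T)$ lie in $\KK(M_0)$. On the event \eqref{raise} we have $\hat u(T)\ge u(T)+B\nu\one_{[-R,R]}$. So the bracket is at most $D\nu/4$ there, by \eqref{oneside} and \eqref{qc}.

The complementary event has probability at most $B'\nu$, where $B'=C_{R_1}B/\ka$. On it we still have $Y(v(T))\le Y(\hat u(T))+L_T$, with $L_T=c_2T+1$. For $h\ge L_T$, apply \eqref{oneside} to $\psi'=v(T)$ and $\phi'=\tau_h\hat u(T)$. By \eqref{F} and $\|\psi'\|_{Y(\psi')}=1$, the bracket is at most $h+De^{-\al(h-L_T)}$. Altogether,
\begin{equation*}
D\le Ce^{KT}+\tfrac14D+B'\big(h+De^{-\al(h-L_T)}\big).
\end{equation*}
Choosing $h$ so that $B'e^{-\al(h-L_T)}\le\frac14$, we obtain a bound on $D$ that does not depend on $N$.

For general $M$, let the pair evolve for time $T_M$, and use \eqref{growth}, \eqref{F} and \eqref{oneside}.
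\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-X}]
Put $H_n(\phi)=F_n(\phi)-F_n(\phi_-)$ and $\ell_n=F_{n+1}(\phi_-)-F_n(\phi_-)\in[\al,c_2]$. Then $\E H_n(S_1\phi)=H_{n+1}(\phi)+\ell_n$. By Lemma \ref{lem-Lip}, the $H_n$ are uniformly bounded and equicontinuous on each compact set $\KK(M,0)$, and these sets exhaust $\KK$. Along a subsequence, $k^{-1}\sum_{n<k}H_n$ therefore converges to some $\XX$, uniformly on each of them, and $k^{-1}\sum_{n<k}\ell_n$ converges to some $c\ge\al$. It follows that $\E\XX(S_1\phi)=\XX(\phi)+c$, which gives (ii) by independence. Properties (i) and (iii) are inherited from the $F_n$.

For (iv), note that $\ep\le1$ and $\tau_\ep\phi-\phi\le be^{-\la(x-Y(\phi)-1)_+}$. Hence
\begin{equation*}
(\tau_\ep\phi-\psi)_+\le be^{-\la(x-Y(\phi)-1)_+}\one_{\{|x-Y(\phi)|>R_0\}}.
\end{equation*}
Since $\la>\al$ and $Y(\psi)\ge Y(\phi)$, the $\|\cdot\|_{Y(\psi)}$-norm of the right side is at most $\ep/(4D_{3M_0})$ when $R_0$ is large. The first inequality now follows from \eqref{lattice} and (iii). It gives $\XX(\phi)+\ep=\XX(\tau_\ep\phi)\le\XX(\psi)+\ep/4$, and hence the second.
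\end{proof}

\section{Stability of transition fronts}\label{sec-stab}

In this section we show that ordered solutions coalesce almost surely. Let $\KK^*$ be the set of profiles whose evolution stays in $\KK(M_0)$ forever, for every admissible nonlinearity. This set is invariant under translations and under the evolution. By Proposition \ref{prop-width}, every solution starting in $\KK$ enters it within a deterministic time.

For $\phi\le\psi$ in $\KK$, define
\begin{equation*}
G_n=G_n(\phi,\psi)=\XX(S_n\psi)-\XX(S_n\phi),\qquad\NN_n=\|S_n\psi-S_n\phi\|_{Y(S_n\phi)}.
\end{equation*}
By Theorem \ref{thm-X}, $G_n$ is a nonnegative martingale with bounded increments. It therefore has an almost sure limit $G_\infty(\phi,\psi)$, and $\E G_\infty\le G_0$.

\begin{thm}\label{thm-coal}
For all $\phi\le\psi$ in $\KK$, we have $G_n\to0$ and $\NN_n\to0$ almost surely.
\end{thm}

The proof uses the fact that a large gap keeps fluctuating.

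\begin{lem}\label{lem-large}
There are $\ka_0>0$ and $L_0$ such that, for $\phi\le\psi$ in $\KK^*$,
\begin{equation*}
\E|\XX(S_1\psi)-\XX(\psi)-c|\ge\ka_0,\qquad\text{and}\qquad\E|G_1-G_0|\ge\ka_0\ \text{ if }G_0\ge L_0.
\end{equation*}
\end{lem}
\begin{proof}
We may assume $Y(\psi)=0$. Use (H4) with radius $R_1$ and $\ep=1/(2C_{R_1})$, and put a hat on quantities computed with $\hat f^{(0)}$. On the event \eqref{raise}, which has probability at least $\frac12$, Lemma \ref{lem-lin}(iii) and Theorem \ref{thm-X}(iv) give
\begin{equation*}
\XX(\hat S_1\psi)\ge\XX(S_1\psi)+4\ka_0
\end{equation*}
for some $\ka_0>0$. The two random variables have the same law, so the first claim follows from the triangle inequality.

If $G_0$ is large, then $Y(\phi)$ is very negative, so $S_t\phi\le\theta$ on $[-C_{R_1},\infty)$ for $t\le1$. On the event \eqref{raise} the two nonlinearities then agree along this solution, and $\hat S_1\phi=S_1\phi$. Hence $\hat G_1\ge G_1+4\ka_0$ there, and the second claim follows in the same way.
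\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-coal}]
For all large $n$, Lemma \ref{lem-large} and the boundedness of the increments show that, on $\{G_n\ge L_0\}$, the conditional probability of $|G_{n+1}-G_n|\ge\ka_0/2$ is bounded below. Since $G_n$ converges, the conditional Borel--Cantelli lemma gives
\begin{equation}\label{L0}
G_\infty(\phi,\psi)\le L_0\quad\text{a.s., for all }\phi\le\psi\text{ in }\KK .
\end{equation}

The translates of $\phi_-$ are ordered. By (H3), the nonnegative variables $G_\infty(\tau_j\phi_-,\tau_{j+1}\phi_-)$, $j\in\Z$, have the same law. The sum of $k$ consecutive ones is $G_\infty(\tau_j\phi_-,\tau_{j+k}\phi_-)$, which is at most $L_0$ by \eqref{L0}. Their common mean is thus at most $L_0/k$ for every $k$, and they all vanish almost surely.

Now let $\phi\le\psi$ be arbitrary, and choose $j$ with $\tau_j\phi_-\le\phi$. For large $k$, both $\tau_k\phi_-$ and $\psi\vee\tau_k\phi_-$ lie in $\KK(M,k)$, with $M$ independent of $k$. By monotonicity, the previous paragraph and Theorem \ref{thm-X}(iii),
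\begin{equation*}
\E G_\infty(\phi,\psi)\le\E G_\infty(\tau_k\phi_-,\psi\vee\tau_k\phi_-)\le D_M\|\psi\|_k .
\end{equation*}
The right side tends to $0$ as $k\to\infty$, so $G_n\to0$.

In particular, $Y(S_t\psi)-Y(S_t\phi)$ is almost surely bounded, and $b(S_n\phi,S_n\psi)\to0$ by Theorem \ref{thm-X}(iv). Lemma \ref{lem-lin}(i), applied pathwise with $R=R_0$, gives $\NN_n\to0$.
\end{proof}

\section{Exponential stability of transition fronts}\label{sec-exp}

In this section we obtain the rate and prove Theorem \ref{thm-main}. The first lemma transfers coalescence from gaps of order one to arbitrarily small gaps.

\begin{lem}\label{lem-small}
For each $\eta\in(0,1)$ there are an integer $n_\eta\ge1$ and $\ka_\eta>0$ such that, if $\phi\le\psi$ belong to $\KK^*$ and $b(\phi,\psi)\ge\eta G_0$, then
\begin{equation*}
\E\sqrt{G_{n_\eta}}\le(1-\ka_\eta)\sqrt{G_0}.
\end{equation*}
\end{lem}
\begin{proof}
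We may assume $G_0>0$ and $Y(\phi)=0$. Let $\ep$ be as in \eqref{b}, and let $m=\lceil1/\ep\rceil$, so that $1\le m\ep\le2$. There is a fixed $j$ such that
\begin{equation*}
\tau_{-j}\phi_-\le\phi\le\tau_j\phi_+\quad\text{and}\quad\tau_{-j}\phi_-\le\tau_{m\ep}\phi\le\tau_j\phi_+ .
\end{equation*}
Given $p>0$, Theorem \ref{thm-coal} provides $n\ge1$, depending only on $p$, such that the event $\Omega_1=\{G_n(\tau_{-j}\phi_-,\tau_j\phi_+)>\frac12\}$ has probability at most $p$. Put
\begin{equation*}
\Delta_k=\XX(S_n\tau_{(k+1)\ep}\phi)-\XX(S_n\tau_{k\ep}\phi),\quad0\le k<m .
\end{equation*}
These variables need not be nonnegative, but each has mean $\ep$. Their sum is at most $\frac12\le m\ep/2$ outside $\Omega_1$. Hence $\E[\Delta_k\one_{\Omega_1}]\ge\ep/2$ for some $k$. Translating the medium by $k\ep$, we find an event $\Omega_2$ with
\begin{equation*}
\PP(\Omega_2)\le p,\qquad\E[\Delta_0\one_{\Omega_2}]\ge\ep/2 .
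\end{equation*}

By monotonicity, $\Delta_0\le G_n(\phi,\psi)+G_n(\psi,\psi\vee\tau_\ep\phi)$. The last term is nonnegative, and its mean is at most $\ep/4$ by Theorem \ref{thm-X}(iv). So, for $G_n=G_n(\phi,\psi)$,
\begin{equation*}
\E[G_n\one_{\Omega_2}]\ge\ep/4\ge\ka G_0,\qquad\ka=\eta/(4M_0).
\end{equation*}
Since $\E G_n=G_0$, the Cauchy--Schwarz inequality on $\Omega_2$ and on its complement gives
\begin{equation*}
\E\sqrt{G_n}\le(\sqrt p+\sqrt{1-\ka})\sqrt{G_0}.
\end{equation*}
It remains to choose $p$ small in terms of $\eta$.
\end{proof}

\begin{lem}\label{lem-half}
There are an integer $T\geq1$ and $\ep_0>0$ such that $\E\sqrt{\NN_{2T}}\le\frac12\sqrt{\NN_0}$ for all $\phi\le\psi$ in $\KK^*$ with $\NN_0\le\ep_0$.
\end{lem}
\begin{proof}
For $T$ to be chosen, let $\ep_0=\al e^{-2KT}$. By \eqref{growth}, the two interfaces stay within distance $1$ up to time $2T$. Put $b_n=b(S_n\phi,S_n\psi)$ and $s_n=\E\sqrt{G_n}$, and note that $s_n$ is nonincreasing. For $n\le2T$, Theorem \ref{thm-X} and Lemma \ref{lem-lin}(i) give
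\begin{equation}\label{three}
b_n\le CG_n,\quad G_n\le C\NN_n,\quad\sqrt{\NN_n}\le Ce^{-\ga n/2}\sqrt{\NN_0}+C\sum_{j=0}^ne^{-\ga(n-j)/2}\sqrt{b_j},
\end{equation}
with $C$ independent of $T$. By Lemma \ref{lem-small} applied at time $n$, and by Jensen's inequality where it does not apply,
\begin{equation*}
\ka_\eta\E\big[\sqrt{G_n}\one_{\{b_n\ge\eta G_n\}}\big]\le s_n-s_{n+n_\eta}.
\end{equation*}
The sum of the right sides over $n$ is at most $n_\eta s_0$. Where $b_n<\eta G_n$ we have $\sqrt{b_n}\le\sqrt{\eta G_n}$. Therefore
\begin{equation*}
\sum_{n\le T}\E\sqrt{b_n}\le(C_\eta+C\sqrt\eta\,T)\sqrt{\NN_0}.
\end{equation*}
By \eqref{three}, the same bound holds for $\sum_{n\le T}\E\sqrt{\NN_n}$, and hence for $Ts_T$, with larger constants. Finally, we use \eqref{three} at $n=2T$, with $\E\sqrt{b_j}\le Cs_0$ for $j<T$ and $\E\sqrt{b_j}\le Cs_T$ for $j\ge T$. This gives
\begin{equation*}
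\E\sqrt{\NN_{2T}}\le C\big(e^{-\ga T/2}+C_\eta/T+\sqrt\eta\big)\sqrt{\NN_0}.
\end{equation*}
Choose $\eta$ small and then $T$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (1) is contained in Corollary \ref{cor-exist}.

Fix $\phi\le\psi$ in $\KK$, and let $n_0$ be so large that both solutions lie in $\KK^*$ at time $n_0$. By Lemma \ref{lem-half},
\begin{equation*}
2^k\sqrt{\NN_{n_0+2Tk}}\ \prod_{i<k}\one_{\{\NN_{n_0+2Ti}\le\ep_0\}},\quad k\ge0,
\end{equation*}
is a nonnegative supermartingale, so it is almost surely bounded. By Theorem \ref{thm-coal}, almost surely there is $n_0$ for which all the indicators equal $1$. Together with \eqref{growth}, this gives $\NN(t)=O(2^{-t/T})$ almost surely.

We pass to the uniform norm. For large $t$, the function $w=S_t\psi-S_t\phi$ is nonnegative and $2M_0$-Lipschitz. So $w(t,x)^2\le4M_0\int_x^\infty w\le C\NN(t)$ for $x\ge Y(t)-M_0$. To the left of $Y(t)-M_0$ both solutions are at least $\tth$, and (H2) gives
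\begin{equation*}
w_t-\LL w+\beta w\le C\sqrt{\NN(t)}\quad\text{on }\R .
\end{equation*}
Hence $\sup_xw(t,x)=O(e^{-rt})$ almost surely, for any fixed $r<\min\{\beta,(\log2)/(2T)\}$.

By (H3), this conclusion holds almost surely for all of the countably many pairs that start at an integer time $n$ from $\tau_{-k}\phi_-\le\tau_k\phi_+$, where $k\ge1$ is an integer. Fix a realization for which it does. If $u_0$ is front-like, then Lemma \ref{lem-spread} and the exponential supersolution in \eqref{finite} show that, for every large integer $n$, there is $k$ with
\begin{equation}\label{trap}
\tau_{-k}\phi_-\le u(n,\cdot\,;t_0,u_0)\le\tau_k\phi_+ .
\end{equation}
The same is true of every transition front, by Corollary \ref{cor-exist}. Any two such solutions are thus trapped by one of the countably many pairs, and (2) and (3) follow by comparison.
\end{proof}

\section{Statistics of transition fronts}\label{sec-clt}

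In this section we prove Theorem \ref{thm-clt}.

\begin{proof}[Proof of Theorem \ref{thm-clt}]
The set $\KK^*_0=\{\phi\in\KK^*:Y(\phi)=0\}$ is a closed subset of $\KK(M_0,0)$, because $S_t$ is Lipschitz for $\|\cdot\|_0$. So it is compact. For $\phi\in\KK_0^*$, put $V_n=\tau_{-Y(S_n\phi)}S_n\phi$. The shift $Y(S_n\phi)$ is $\mathcal F_n$-measurable, so by (H3) the sequence $V_n$ is a Feller Markov chain on $\KK_0^*$. In particular it has an invariant probability measure $\pi$.

Consider two solutions with front-like data in the same medium. By \eqref{trap} and the proof of Theorem \ref{thm-main}, almost surely their uniform distance and the difference of their interface locations $Y$ both tend to $0$. Take one of the two data independent of the medium and distributed according to $\pi$. Since the profiles in $\KK_0^*$ are uniformly Lipschitz, we obtain (1). We also see that $\pi$ is the only invariant probability measure.

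For (2), let first $\phi\in\KK_0^*$. The martingale $\XX(S_n\phi)-cn$ has bounded increments. Their conditional variances are $q(V_n)$, where $q(\phi)=\operatorname{Var}\XX(S_1\phi)$. The function $q$ is continuous on $\KK^*_0$, and $q\ge\ka_0^2$ by Lemma \ref{lem-large}. Breiman's law of large numbers for uniquely ergodic Feller chains on compact spaces \cite{Br} gives
\begin{equation*}
\frac1n\sum_{j<n}q(V_j)\to\varsigma^2:=\int q\,d\pi>0\quad\text{a.s.}
\end{equation*}
The martingale invariance principle \cite[Chapter 4]{HaHe} therefore applies. It transfers to $Y$, because $\XX-Y$ is bounded on $\KK^*$ and $Y$ is Lipschitz in time. For general $u_0$, \eqref{trap} and Theorem \ref{thm-coal} show that $Y(u(t))$ and $\sup\{x:u(t,x)>\theta\}$ stay within an almost surely finite distance of $Y(S_t\phi)$.
\end{proof}

\appendix

\section{Ignition behind a fast interface}\label{app}

We prove Lemma \ref{lem-ignite}. The width estimates in \cite{SS3,Zl13,Zl17} use monotonicity in $t$ or in $x$, which is not available here. We start with the classical equation.

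\begin{lem}\label{lem-heat}
There are an integer $T$ and a finite set $\mathcal D\subset(0,1)$ with the following property. Let $0\le u\le2$ solve $u_t=u_{xx}+g$ for $t\ge0$, with $0\le g\le K(u-\theta)_+$. If $Y(0)=0$ and $Y(T)\ge c_0T/4$, then
\begin{equation*}
u(t,\cdot)\ge\theta+2\de\quad\text{on }[y-R_\de,y+R_\de]
\end{equation*}
for some $\de\in\mathcal D$, $t\in[1,2T]$ and $y\ge-T$. The integer $T$ may be taken arbitrarily large.
\end{lem}
\begin{proof}
\textit{Step 1: active times.} We have $\dot Y=\al+q/\al$, where $q=\int ge^{\al(x-Y)}dx\in[0,K]$. Since $\al\le c_0/16$, we get $\int_0^Tq\ge\al c_0T/8$. Call an integer $j\in[1,T)$ \textit{active} if $\int_j^{j+1}q\ge\al c_0/16$. For large $T$ there are at least $\rho T$ active integers, where $\rho=\al c_0/(32K)$.

Let $X(t)=\sup\{x:u(t,x)>\theta\}$. As in Lemma \ref{lem-ahead}, $X(t)\le Y(t)+A_0$ for $t\ge1$. Since $g\le2K$, there are positive $A_1,\de_0,\eta_0$ such that, for active $j$,
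\begin{equation*}
\iint_{\Sigma_j}g\ge\eta_0,\quad\Sigma_j=\{(s,y):s\in[j,j+1],\ |y-Y(s)|\le A_1,\ u(s,y)\ge\theta+\de_0\}.
\end{equation*}
For $s\ge t$, comparison gives $u(s,y)-\theta\le2e^{X(t)-y+(1+K)(s-t)}$. Using this at a point of $\Sigma_j$, we find
\begin{equation}\label{back}
X(t)\ge Y(t)-A_2(1+j-t)\quad\text{for }t\le j,\ j\text{ active}.
\end{equation}

\textit{Step 2: choice of a scale.} Put $\vartheta=\min\{1,\al/(2A_2)\}$, and fix an integer $k\ge16/(\vartheta\rho^2)$. Let $1=n_0<n_1<\dots<n_k=T$, where each $n_{i+1}$ is a multiple of $n_i$, as large in terms of $n_i$ as is required below. Let $\rho_i$ be the largest density of active integers in a block $[ln_i,(l+1)n_i)\subset[0,T)$, $l\in\Z$. Then $1\ge\rho_0\ge\dots\ge\rho_k\ge\rho$, so $\rho_i-\rho_{i+1}\le1/k$ for some $i$.

Write $n=n_i$ and $N=n_{i+1}$, and fix an $N$-block of density $\rho_{i+1}$. At most a fraction $1/(k\rho)$ of its $n$-blocks contain no active integer. Call a gap $(j',j'')$ between consecutive active integers of the $N$-block \textit{long} if $j''-j'\ge4n$. At least half of a long gap consists of such empty $n$-blocks. So the long gaps have total length at most $2N/(k\rho)$.

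Let $t_0$ and $t_1$ be the first and last active integers of the $N$-block. Call an active $j\in[t_0,t_1)$ \textit{good} if $j''-j'\le\vartheta(j'-j)$ for every long gap with $j'\ge j$. At most $1+4N/(\vartheta k\rho)$ active integers of the block fail to be good, so at least $\rho N/2$ are good. For good $j$ and $t\in[j,t_1]$, the next active integer is within $4n+\vartheta(t-j)$ of $t$. Hence \eqref{back} and $\dot Y\ge\al$ give, for $(s,y)\in\Sigma_j$,
\begin{equation*}
X(t)\ge y+\tfrac\al2(t-s)-C_n,\quad s\le t\le t_1 .
\end{equation*}
By parabolic regularity, also $X(t)\ge y+r_0$ for $t\in[s,s+r_0]$, with a fixed $r_0>0$. Consequently, a Brownian motion with generator $\partial_{xx}$ started at $(s,y)$ stays strictly to the left of $X$ until time $t_1$ with probability at least some $\ka_n>0$, independent of $N$.

\textit{Step 3: a lower bound behind $X$.} Let $b=Y(t_0)+A_0$. Let $V$ solve the heat equation with $V(t_0,x)=\min\{1,(b+1-x)_+\}$, and put $w=u-\theta+\theta V$, so that $w_t-w_{xx}=g$. We use a form of Sturm's principle. The bounded function
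\begin{equation*}
h(t,x_1,x_2)=(-w(t,x_1))_+\,(u(t,x_2)-\theta)_+
\end{equation*}
satisfies $h_t-\Delta h\le Kh$ weakly in the half-plane $x_1<x_2$. It vanishes on the boundary, and also at $t=t_0$. So $h=0$, which means that $w(t,x)\ge0$ for $t\ge t_0$ and $x\le X(t)$.

\textit{Step 4: the heat left behind.} Apply the Feynman--Kac formula to $w$ in the region $\{t_0<t\le t_1,\ x<X(t)\}$, and drop the nonnegative boundary values. Integrate over $\mathcal I=(b-N^{3/4},X(t_1))$ and reverse time. We find that $\int_{\mathcal I}w(t_1)$ is at least the integral of $g(s,y)$ times the probability that a Brownian motion started at $(s,y)$ stays to the left of $X$ and ends in $\mathcal I$. For $(s,y)\in\Sigma_j$ with $j$ good, this probability is at least $\ka_n/2$ when $N$ is large. Hence
\begin{equation*}
\int_{\mathcal I}w(t_1)\ge\ka_n\eta_0\rho N/4 .
\end{equation*}
On the other hand, $\int_{\mathcal I}V(t_1)\le N^{3/4}+1+2\sqrt N$ and $|\mathcal I|\le(c_2+1)N$.

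Put $\de=\ka_n\eta_0\rho/(32(c_2+1))$ and $s=(2R_\de/\de)^2$; these depend only on $n$. Applying $P_s$ changes $\int_{\mathcal I}u(t_1)$ by at most $C\sqrt s$. So for large $N$ there is $y\in\mathcal I$ with $P_su(t_1)(y)\ge\theta+3\de$. Since $|\partial_xP_su(t_1)|\le2/\sqrt s$ and $u(t_1+s)\ge P_su(t_1)$, the lemma follows. Here $\mathcal D$ consists of the $k$ values of $\de$ that correspond to $n_0,\dots,n_{k-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-ignite}]
Normalize $s=0$ and $Y(0)=0$. By Lemma \ref{lem-spread}(ii), it is enough to find, within a bounded region, an interval of length $2R_\de$ on which $u\ge\theta+\de$, with $\de$ taken from a fixed finite set.

\textit{Case} (a). This follows from Lemma \ref{lem-heat}, with $T_*=T$.

\textit{Case} (b). Again take $T_*=T$, with $c_0T\ge4$. Write $f(t,x,u(t,x))=a(t,x)\chi(u)$, where $0\le a\le K$ and
\begin{equation*}
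\chi(u)=\min\{(u-\theta)_+,(1-\theta)(2-u)_+\}.
\end{equation*}
Let $\tilde u$ solve $\tilde u_t=\tilde u_{xx}+a\chi(\tilde u)$ with $\tilde u(0)=u(0)$. Then $0\le\tilde u\le2$. Let $\omega_\si(t)$ be the total variation distance between the kernel of $P_t$ and the heat kernel, with weight $1+e^{\al x}$. The unweighted distance depends only on $t/\si^2$, and it tends to $0$ as $t/\si^2\to\infty$ by Prokhorov's local limit theorem \cite{Pr}. The exponential moments of order $2\al$ are bounded uniformly in $\si$. So $\omega_\si$ is uniformly bounded on $(0,2T]$, and tends to $0$ locally uniformly there as $\si\to0$.

Duhamel's formula and Gronwall's lemma give
\begin{equation*}
\|u(t)-\tilde u(t)\|_{L^\infty}+\|u(t)-\tilde u(t)\|_0\le C_T\Big(\omega_\si(t)+\int_0^{2T}\omega_\si\Big),\quad t\le2T .
\end{equation*}
Choose $\si_*$ so that, for $\si\le\si_*$, this forces $Y(\tilde u(T))\ge Y(T)-1$ and $|u-\tilde u|\le\min\mathcal D$ for $t\in[1,2T]$. Then apply Lemma \ref{lem-heat} to $\tilde u$.

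\textit{Case} (c). Let $T_*=T$ be large and $\ep_*=1/T$. The constants $C$ and $\ka>0$ below do not depend on $T$. By \eqref{speed} and \eqref{ahead}, there is $A$ such that $u\le\theta/2$ for $x\ge Y(t)+A$, and such that the set
\begin{equation*}
\{(t,x):0\le t\le T,\ |x-Y(t)|\le A,\ u>\theta\}
\end{equation*}
has measure at least $\ka T$. Each line $x=\text{const}$ meets the strip $|x-Y(t)|\le A$ during a time at most $2A/\al$. So there is a set of $x\ge A$, of measure at least $\ka T$, at which $u$ rises from $\theta/2$ to $\theta$ within such a time. Hence
\begin{equation}\label{diss}
\int_0^T\int_0^\infty u_t^2\,dx\,dt\ge\ka T .
\end{equation}

Let $\zeta(x)=\min\{1,e^{x/\sqrt T}\}$, $\Phi(u)=\int_0^u\bar f$, and
\begin{equation*}
\mathcal H(t)=\frac1{4\si^2}\iint\zeta(x)J_\si(x-y)(u(t,x)-u(t,y))^2dx\,dy-\int\zeta\,\Phi(u(t))\,dx .
\end{equation*}
By \eqref{ahead}, $\mathcal H(0)\le C\sqrt T$. We have
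\begin{equation*}
|\zeta(x)-\zeta(y)|\le T^{-1/2}|x-y|e^{|x-y|/\sqrt T}e^{-|x|/\sqrt T},
\end{equation*}
and $f-\bar f$ vanishes for $x\ge Y(t)+A$. So for $t\le2T$,
\begin{equation*}
\begin{split}
\dot{\mathcal H}&\le-\int\zeta u_t\big(u_t-(f-\bar f)\big)dx+\frac C{\sqrt T}\int e^{-|x|/\sqrt T}|u_t|\,dx\\
&\le-\frac12\int\zeta u_t^2\,dx+C\ep_*^2T+\frac C{\sqrt T}.
\end{split}
\end{equation*}
With \eqref{diss}, this gives $\int\zeta\Phi(u(t))dx\ge\ka T$ for $t\in[T,2T]$. Since $\Phi(u)\le K(u-\theta)_+$, there is $\de>0$, independent of $T$, such that $u\ge\theta+3\de$ on a subset of $Q=[T,2T]\times[-T,3c_2T]$ of measure at least $\ka T^2$.

By the local limit theorem, we can fix $s$ so large that $P_s\phi$ varies by at most $\de$ over any distance $R_\de$, whenever $0\le\phi\le1$. The function $u(t)-P_su(t-s)$ is nonnegative. Its integral over $Q$ is at most $C_sT$, because everything cancels except boundary terms. For large $T$ there is therefore $(t,y)\in Q$ with $P_su(t-s)(y)\ge\theta+2\de$. Then $u(t,\cdot)\ge\theta+\de$ on $[y-R_\de,y+R_\de]$, as required.
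\end{proof}

\end{document}
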